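\documentclass{amsart}

\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
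\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\charact}{char}

\title{A short proof of the Caviglia--Kummini theorem on $p$-Borel-fixed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of a theorem of G.~Caviglia and
M.~Kummini: for every prime $p$, the multigraded Betti table of an arbitrary
monomial ideal occurs, over all fields at once, as a region of the Betti
table of a $p$-Borel-fixed ideal in the same variables. The proof needs no
induction. Borel-fixedness follows from the additivity of the Frobenius map,
and the Betti numbers agree because the corresponding strands of the two
Taylor complexes are identical. The correspondence between degrees is
explicit, and it holds on a larger region than in the original statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

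Let $S=\ZZ[x_1,\ldots,x_n]$ and let $p$ be a prime number. An invertible
upper triangular matrix $g=(g_{ij})$ over a field $\Bbbk$ acts on
$\Bbbk[x_1,\ldots,x_n]$ by $g(x_j)=\sum_{i\le j}g_{ij}x_i$. A monomial
$S$-ideal is \emph{$p$-Borel-fixed} if, whenever $\Bbbk$ is an infinite field
of characteristic $p$, its extension to $\Bbbk[x_1,\ldots,x_n]$ is preserved
by every such $g$.

Given a monomial $S$-ideal $I$, G.~Caviglia and
M.~Kummini~\cite[Theorem~3.2]{CK} constructed a $p$-Borel-fixed $S$-ideal $J$
whose multigraded Betti table, over any field, contains a copy of that of
$I$. We reprove this in Theorem~\ref{theorem:main}, by describing $J$ in one
step. For instance, if $q$ is a power of $p$ larger than all the exponents in
the minimal generators of $I$, then one may take
\begin{equation}
\label{equation:simplest}
J=\bigl(m(x_1,x_2^{q},\ldots,x_n^{q^{n-1}}) : m \text{ a monomial in } I\bigr)
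+\bigl(x_1^{q},x_2^{q^2},\ldots,x_{n-1}^{q^{n-1}}\bigr).
\end{equation}

Borel-fixed ideals in characteristic zero are resolved by the
Eliahou--Kervaire complex~\cite{EK}, so their Betti numbers are the same over
all fields. K.~Pardue~\cite[Conjecture~V.4]{Par} conjectured that the
$\NN$-graded Betti numbers of $p$-Borel-fixed ideals are also independent of
the field, and the theorem of Caviglia and Kummini disproved this. A
counter-example generated in a single degree is recorded by J.~Herzog,
L.~Sharifan and M.~Varbaro~\cite{HSV}, and Caviglia and E.~Sbarra~\cite{CS}
treat the analogue of the conjecture for local cohomology. N.~Ripke and
P.~Yoon~\cite{RY} have shown that the Betti numbers of a monomial ideal in at
most five variables never depend on the field.

The proof in~\cite{CK}, the only one that we have found in the literature,
builds $J$ in $n-1$ stages. At each stage it bounds the regularity, shows
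that a mapping cone is minimal, and follows the Betti numbers through a
stretching of one variable. Borel-fixedness is then checked with Pardue's
criterion on binomial coefficients modulo $p$. The argument given here needs
none of these steps. It consists of two observations. Modulo $J$, a
triangular matrix merely rescales the powers of the variables that were
substituted into $I$. And, in the degrees that matter, the same sets of
generators have the prescribed least common multiple for $I$ and for $J$.

The theorem and the idea of the construction belong to Caviglia and Kummini.
They also remark, before \cite[Lemma~3.3]{CK}, that in the relevant region
the Betti numbers of $J$ should be those of the ideal obtained from $I$ by
substituting powers of the variables. That remark is our starting point. It
could be justified by combining flat base change with the restriction theorem
of V.~Gasharov, T.~Hibi and I.~Peeva~\cite[Theorem~2.1]{GHP}, two tools that
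are combined for another purpose in~\cite[Section~2]{RY}. We need neither,
because we compare the Taylor complexes~\cite{Tay} of $I$ and $J$ directly.
The principle that Betti numbers are governed by least common multiples of
generators is that of Gasharov, Peeva and V.~Welker~\cite{GPW}, and the
additivity of Frobenius is the familiar reason why $(x_1^p,\ldots,x_n^p)$ is
Borel-fixed; see~\cite[Section~15.9.3]{Eis}.

The proof is contained in Lemma~\ref{lemma:taylor} and
Theorem~\ref{theorem:main}, and it quotes no result from these papers. After
it, we check that the theorem applies to every ideal that the algorithm
of~\cite{CK} can produce (Proposition~\ref{proposition:algorithm}), and we
compare the index sets of the two statements, one of which needs a small
correction in~\cite{CK} (Remark~\ref{remark:printed}). We end with a
counter-example to Pardue's conjecture in which the dependence on the field
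appears in degree $63$, as against $2729$ in~\cite[Example~3.7]{CK}.

\section{Preliminaries}
\label{sec:prelims}

We write $\NN=\{0,1,2,\ldots\}$ and order $\NN^n$ componentwise. For
$\bfa\in\NN^n$, put $x^\bfa=x_1^{a_1}\cdots x_n^{a_n}$ and
$|\bfa|=a_1+\cdots+a_n$. For a monomial $S$-ideal $\fraka$ and a field
$\ell$, the multigraded Betti numbers of $\fraka$ over $\ell$ are
\[
\beta^\ell_{i,\bfb}(\fraka)=\dim_\ell\Tor_i^R(\fraka R,\ell)_\bfb,
\qquad\text{where } R=\ell[x_1,\ldots,x_n].
\]

\begin{notation}
\label{notation:families}
Let $x^{\bfv_1},\ldots,x^{\bfv_m}$ be a list of generators of $\fraka$, not
necessarily minimal. For a nonempty set $\sigma\subseteq\{1,\ldots,m\}$, let
$\bfv_\sigma$ be the componentwise maximum of the $\bfv_k$ with $k\in\sigma$.
For $\bfb\in\NN^n$, put
\[
\Sigma_\fraka(\bfb)=\{\sigma\neq\varnothing:\bfv_\sigma=\bfb\}.
\]
Thus $\Sigma_\fraka(\bfb)$ records the sets of generators whose least common
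multiple is $x^\bfb$.
\end{notation}

The following fact is a standard consequence of Taylor's
resolution~\cite{Tay}. We include the proof.

\begin{lemma}
\label{lemma:taylor}
The number $\beta^\ell_{i,\bfb}(\fraka)$ depends only on $i$, $\ell$ and the
family of sets $\Sigma_\fraka(\bfb)$. It is zero if this family is empty.
\end{lemma}

\begin{proof}
Let $T_i$ be the free $R$-module with a basis element $e_\sigma$ of degree
$\bfv_\sigma$ for each $\sigma=\{k_0<\cdots<k_i\}$. Map $T_0$ to $\fraka R$
by $e_{\{k\}}\mapsto x^{\bfv_k}$ and, for $i\ge1$, put
\[
\partial e_\sigma=\sum_{t=0}^{i}(-1)^t\,
x^{\bfv_\sigma-\bfv_{\sigma\setminus\{k_t\}}}\,e_{\sigma\setminus\{k_t\}}.
\]
In degree $\bfc$, the sequence $T_\bullet\to\fraka R\to0$ is zero if
$x^\bfc\notin\fraka$, and otherwise it is the augmented chain complex of the
simplex with vertex set $\{k:\bfv_k\le\bfc\}$. Hence $T_\bullet$ resolves
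$\fraka R$, and $\beta^\ell_{i,\bfb}(\fraka)$ is the dimension of the $i$th
homology of $(T_\bullet\otimes_R\ell)_\bfb$. This complex has basis
$\Sigma_\fraka(\bfb)$, and its differential is the simplicial boundary with
the faces outside $\Sigma_\fraka(\bfb)$ omitted.
\end{proof}

\section{Construction}
\label{sec:construction}

\begin{construction}
\label{construction:J}
Input: a monomial $S$-ideal $I$ with minimal generators
$x^{\bfu_1},\ldots,x^{\bfu_s}$, and powers $q_0=1,q_1,\ldots,q_{n-1}$ of $p$.
Define $\psi:\NN^n\to\NN^n$ by
\[
\psi(\bfa)=(q_0a_1,\,q_1a_2,\,\ldots,\,q_{n-1}a_n).
\]
Output: the monomial $S$-ideal
\[
J=\bigl(x^{\psi(\bfu_1)},\ldots,x^{\psi(\bfu_s)},\;
x_1^{q_1},\ldots,x_{n-1}^{q_{n-1}}\bigr).
\]
\end{construction}

The regions of the two Betti tables that we shall compare are
\[
\calB=\{\bfb\in\NN^n: b_j<q_j\text{ for all }j<n\}
\qquad\text{and}\qquad
\calA=\psi^{-1}(\calB).
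\]
Call the $q_j$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\bfu_1,\ldots,\bfu_s\in\calA$, and
\item[(b)] $x_i^{q_j}\in J$ whenever $1\le i\le j<n$.
\end{enumerate}
Condition (b) is automatic when $q_1\le\cdots\le q_{n-1}$. So if $q$ is a
power of $p$ larger than every entry of every $\bfu_k$, then the choice
$q_j=q^j$ is admissible. It gives the ideal~\eqref{equation:simplest}.

\begin{theorem}
\label{theorem:main}
Suppose that the $q_j$ are admissible. Then $J$ is $p$-Borel-fixed. The map
$\psi:\calA\to\calB$ is injective and, for every field $\ell$, every $i\ge0$
and every $\bfb\in\calB$,
\[
\beta^\ell_{i,\bfb}(J)=
\begin{cases}
\beta^\ell_{i,\bfa}(I), & \text{if } \bfb=\psi(\bfa)\text{ with }\bfa\in\calA,\\
0, & \text{if } \bfb\notin\psi(\calA).
\end{cases}
\]
Moreover, every nonzero Betti number of $I$ has its degree in $\calA$.
\end{theorem}

\begin{proof}
Let $g$ be an invertible upper triangular matrix over a field $\Bbbk$ of
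characteristic $p$. For every power $Q$ of $p$ we have
$g(x_j^Q)=\sum_{i\le j}g_{ij}^Q\,x_i^Q$. Taking $Q=q_j$ and $Q=q_{j-1}$, and
using (b), we find that, modulo $J\,\Bbbk[x_1,\ldots,x_n]$,
\[
g(x_j^{q_j})\equiv0\quad(j<n)
\qquad\text{and}\qquad
g(x_j^{q_{j-1}})\equiv g_{jj}^{q_{j-1}}\,x_j^{q_{j-1}}\quad(j\le n).
\]
Each $x^{\psi(\bfu_k)}$ is a product of powers of the $x_j^{q_{j-1}}$, so
$g(x^{\psi(\bfu_k)})$ is congruent to a scalar multiple of
$x^{\psi(\bfu_k)}$, hence to $0$. Thus $g$ maps the extension of $J$ into
itself. So does $g^{-1}$, and therefore $J$ is $p$-Borel-fixed.

Now let $\bfb\in\calB$, and list the generators of $I$ and $J$ as in
Construction~\ref{construction:J}. None of
$x_1^{q_1},\ldots,x_{n-1}^{q_{n-1}}$ divides $x^\bfb$, and $\psi$ commutes
with componentwise maxima, so
\[
\Sigma_J(\bfb)=\bigl\{\varnothing\ne\sigma\subseteq\{1,\ldots,s\}:
\psi(\bfu_\sigma)=\bfb\bigr\}.
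\]
Since $\psi$ is visibly injective, this family is $\Sigma_I(\bfa)$ if
$\bfb=\psi(\bfa)$, and it is empty if $\bfb$ is not a value of $\psi$.
Lemma~\ref{lemma:taylor} gives the formula. Finally, by (a) every
$\bfu_\sigma$ lies in $\calA$, so $\Sigma_I(\bfa)$ is empty for
$\bfa\notin\calA$.
\end{proof}

This completes the proof that the required ideal exists. We now check that
the ideals of~\cite{CK} are all instances of
Construction~\ref{construction:J}. The algorithm
of~\cite[Construction~3.1]{CK}, for $n\geq 2$, starts from $J_0=I$. At stage
$j=1,\ldots,n-1$ it chooses a bound $r_j$ for the regularity of $J_{j-1}$
over all fields, and a power $q_j=p^{e_j}>r_j$ with $e_j\ge1$. It then forms
$J_j$ by substituting $x_{j+1}^{q_j}$ for $x_{j+1}$ in the generators of
$J_{j-1}+(x_j^{q_j})$. (This substitution is the operation denoted there by
$\Phi_d$, with $d=(0,q_j,2q_j,\ldots)$.)

\begin{proposition}
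\label{proposition:algorithm}
For any choices made in this algorithm, the $q_j$ are admissible and the
output $J_{n-1}$ is the ideal $J$ of Construction~\ref{construction:J}.
\end{proposition}

\begin{proof}
The substitution at stage $j$ does not affect $x_1,\ldots,x_j$, so it leaves
the pure powers added so far unchanged. Hence $J_{n-1}=J$.

Every minimal generator of $J_{j-1}$ has degree at most $r_j<q_j$. It
therefore remains minimal when $x_j^{q_j}$ is added, and the substitution
also preserves minimality. So the first $j-1$ stages turn each $x^{\bfu_k}$
into a minimal generator of $J_{j-1}$. Its exponent of $x_j$ is
$\psi(\bfu_k)_j$, which is thus less than $q_j$. This proves (a). For $i<j$,
some minimal generator of $J_{j-1}$ divides $x_i^{q_i}$. Having degree less
than $q_j$, it divides $x_i^{q_j}$ as well. Hence $x_i^{q_j}$ lies in
$J_{j-1}$, and so in $J$. This proves (b), the case $i=j$ being trivial.
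\end{proof}

\begin{remark}
\label{remark:printed}
In~\cite[Theorem~3.2]{CK} the formula is stated for $1\le i\le n$ and for an
unspecified injection $\calA'\to\calB'$, where
\[
\calA'=\{\bfa:|\bfa|\le r_1\}
\qquad\text{and}\qquad
\calB'=\{\bfb:b_j<q_j-1\text{ for all }j<n\}\subseteq\calB.
\]
(The algorithm chooses no $e_n$, so we leave $b_n$ unrestricted.) The set
$\calA'$ is meant to capture the Betti table of $I$. That is, it should
contain the set $D$ of degrees $\bfa$ such that
$\beta^\ell_{i,\bfa}(I)\ne0$ for some $i\ge1$ and some $\ell$. This is so for
the first choice of $r_1$ proposed in~\cite{CK}, the degree of the least
common multiple of the generators of $I$.

Whenever $D\subseteq\calA'$, the statement in that form follows from
Theorem~\ref{theorem:main}. Indeed, let $\bfa\in D$. Then $\bfa=\bfu_\sigma$
with $|\sigma|\ge2$, so $x^\bfa$ is not a power of $x_1$, and
$a_1<|\bfa|\le q_1-1$. For $1<j<n$, the integers $\psi(\bfa)_j<q_j$ are both
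multiples of $p$, so $\psi(\bfa)_j<q_j-1$. Hence $\psi(D)\subseteq\calB'$. As
$\calA'$ is finite and $\calB'$ is infinite, $\psi|_D$ extends to an
injection $\calA'\to\calB'$. Any such extension satisfies the formula, since
both sides vanish for $\bfb\in\calB'\setminus\psi(D)$.

If $r_1$ bounds only the regularity, then $\calA'$ can be too small. Take
$n=3$, $I=(x_1,x_2)$, $r_1=1$ and $q_1>2$. Then $J=(x_1,x_2^{q_1})$ has a
first syzygy in degree $(1,q_1,0)\in\calB'$, whereas $I$ has none with degree
in $\calA'$. With $\calA$ and $\calB$ in place of $\calA'$ and $\calB'$, the
statement holds for all choices in the algorithm, by
Theorem~\ref{theorem:main} and Proposition~\ref{proposition:algorithm}.
\end{remark}

\begin{example}[Counter-examples to Pardue's conjecture]
\label{example:pardue}
As in~\cite[Example~3.7]{CK}, let $n=6$ and let $I$ be the Stanley--Reisner
ideal of the six-vertex triangulation of the real projective plane. By
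Hochster's formula~\cite[Corollary~5.12]{MS},
\[
\beta^\ell_{i,(1,\ldots,1)}(I)=\dim_\ell\widetilde H_{4-i}(\mathbb{RP}^2;\ell).
\]
For $i=2,3$ this is $1$ if $\charact\ell=2$, and $0$ otherwise. Since $I$ is
squarefree, $q_j=p^j$ is admissible for every prime $p$. By
Theorem~\ref{theorem:main}, the same values are taken by
$\beta^\ell_{2,\bfb}(J)$ and $\beta^\ell_{3,\bfb}(J)$ for
$\bfb=(1,p,\ldots,p^5)$. The complexes in the proof of
Lemma~\ref{lemma:taylor} are defined over $\ZZ$, and the rank of an integer
matrix cannot increase modulo a prime, so
$\beta^\ell_{i,\bfc}(J)\ge\beta^\QQ_{i,\bfc}(J)$ for all $\bfc$. Summing over
$|\bfc|=|\bfb|$ shows that the $\NN$-graded Betti table of $J$ depends on the
field in degree $1+p+\cdots+p^5$. For $p=2$ this degree is $63$, and
\begin{align*}
J=(&x_1^2,\ x_2^4,\ x_3^8,\ x_4^{16},\ x_5^{32},\
x_1x_2^2x_3^4,\ x_1x_2^2x_4^8,\ x_1x_3^4x_5^{16},\
x_2^2x_4^8x_5^{16},\ x_3^4x_4^8x_5^{16},\\
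&x_2^2x_3^4x_6^{32},\ x_1x_4^8x_6^{32},\ x_3^4x_4^8x_6^{32},\
x_1x_5^{16}x_6^{32},\ x_2^2x_5^{16}x_6^{32}).
\end{align*}
\end{example}

\end{document}
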